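\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CT}{C^\infty_c}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\mathbf 1}_{\{q\le 1\}}}
\newcommand{\prin}{{\mathrm{prin}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Scaling and the equivariant Weyl law]{Scaling in slices and the equivariant Weyl law. \\ A short proof with sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act isometrically on a closed manifold. We give a short proof of Ramacher's theorem that the eigenvalues of an invariant elliptic pseudodifferential operator in a fixed isotypic component obey Weyl's law with a remainder estimate. Resolution of singularities is replaced by an induction on the dimension of a slice representation. The argument also removes the logarithmic factor from the remainder, which is then of optimal order.
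\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weyl's law \cite{weyl} expresses the growth of the eigenvalues of an elliptic operator through a volume in phase space. For general elliptic operators on closed manifolds, the optimal bound for the error is due to H\"ormander \cite{hoermander68}, who derived it from the short-time behavior of the wave group. This paper is about the corresponding bound for operators with a compact group of symmetries.

Throughout, $M$ is a closed, connected Riemannian manifold of dimension $n$, and $G$ is a compact Lie group acting on it by isometries. We are given a positive, symmetric, elliptic, classical pseudodifferential operator of order $m>0$ that commutes with $G$. We write $p$ for its principal symbol, $P$ for its self-adjoint extension, and $S^\ast M=\{p=1\}$. For an irreducible representation $\pi_\chi$ of $G$, with character $\chi$ and dimension $d_\chi$, put
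\[
N_\chi(\lambda)=d_\chi\sum_{t\le\lambda}\mathrm{mult}_\chi(t),
\]
where $\mathrm{mult}_\chi(t)$ counts the copies of $\pi_\chi$ in $\ker(P-t)$. Let $H$ be a principal isotropy group, $\kappa=\dim G/H$, and $\Omega\subset T^\ast M$ the zero set of the momentum map.

Donnelly \cite{donnelly} and Br\"uning--Heintze \cite{BH79} found the leading term of $N_\chi$ from the heat kernel. Wave equation methods gave remainder estimates when all orbits have the same dimension, see \cite{donnelly,bruening,HR,GU}, and Cassanas--Ramacher \cite{CR} treated certain linear actions with singular orbits. The general result is due to Ramacher \cite{ramacher}. For connected $G$ acting effectively, and $n-\kappa\ge1$, it reads
\begin{equation}\label{eq:ram}
N_\chi(\lambda)=\frac{d_\chi[{\pi_\chi}_{|H}:1]}{(n-\kappa)(2\pi)^{n-\kappa}}\vol[(\Omega\cap S^\ast M)/G]\,\lambda^{\frac{n-\kappa}m}+O\big(\lambda^{\frac{n-\kappa-1}m}(\log\lambda)^\Lambda\big).
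\end{equation}
Here $\Lambda$ is the number of elements of a longest chain of isotropy types, and it can be replaced by $\Lambda-1$ if $n-\kappa\ge2$. The later refinements \cite{addendum,KR,spectral} are built on the same proof, and their estimates for the counting function retain the logarithm.

The wave equation leads to integrals of the form
\begin{equation}\label{eq:I}
I_\mu(b)=\int\!\!\int\!\!\int e^{i\mu\langle x-gx,\xi\rangle}\,b(g,x,\xi)\,d\xi\,dg\,dx,\qquad\mu\to+\infty,
\end{equation}
written in a chart of $M$. When there are singular orbits, the phase has a singular critical set. In \cite{ramacher} this is handled by an iterated blow-up of $M\times G$. The critical set and transversal Hessian of each transformed phase are then computed, so that stationary phase can be applied.

We shall need none of this. Our proof rests on three observations.
\begin{enumerate}
\item[(i)] Once the $\xi$-integral in \eqref{eq:I} is carried out, no oscillation is left. The integrand is a rapidly decreasing function of $\mu(x-gx)$.
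\item[(ii)] In coordinates adapted to a slice, $x-gx$ is linear, and the problem passes to the slice representation $V$. A dilation carries the shell $|v|\approx s$ in $V$ to the shell $|v|\approx1$, where the slices are smaller and induction applies. The errors can be summed over all scales $s$, unless the orbits are open in the spheres of $V$. In that case the divergent term vanishes by the symmetry $v\mapsto-v$.
\item[(iii)] The amplitudes that come from the wave equation approach a discontinuous function as $\mu\to\infty$. But the dilations of a slice chart preserve the phase, and averaging over them makes these amplitudes uniformly smooth.
\end{enumerate}

The outcome is Theorem \ref{thm:main}, which asserts that \eqref{eq:ram} holds with the remainder
\[
O\big(\lambda^{\frac{n-\kappa-1}m}\big)
\]
whenever $n-\kappa\ge1$. This contains both forms of Ramacher's theorem. To our knowledge, the bound without logarithm is new for general actions. The results we quote are Seeley's theorem on powers of elliptic operators, the non-equivariant wave parametrix, and the tube and principal orbit theorems. Section \ref{sec:FIO} reduces the counting problem to the integrals \eqref{eq:I}, and Section \ref{sec:slices} introduces slice charts and the reduced volume. Observations (i) and (ii) are worked out in Section \ref{sec:asym}, and (iii) in Section \ref{sec:av}. Section \ref{sec:main} completes the proof.

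Several ingredients have precedents. The use of the parametrix and the final Tauberian step follow \cite{hoermander68,DG} and their equivariant versions in \cite{bruening,ramacher}. Induction through slice representations goes back to Br\"uning and Heintze, who used it to bound Gaussian integrals over orbits \cite{BH79}; see \cite{LMR} for a foliated version. They also expanded the equivariant heat trace in powers and logarithms \cite{BH84}, and Br\"uning--Schr\"oder \cite{BS} showed that the logarithms are absent in some special geometries. Our decomposition into shells is the analytic counterpart of a single blow-up in \cite{ramacher}. The gain comes from an induction hypothesis that makes it unnecessary to compose such steps. Finally, rescaling near a singularity and the use of dilations to control a wave trace near $t=0$ are familiar from the work of Ivrii \cite{ivrii}.

\section{Fourier integral operators and the smoothed counting function}
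\label{sec:FIO}

\subsection*{Preliminaries}
Haar measures on compact groups have mass one. A \emph{chart} is an open set $Y\subset M$ identified with an open subset of $\R^n$, and $dx$ is Lebesgue measure on it. We put
\[
Z=\{(g,x)\in G\times Y:\ gx\in Y\},
\]
and define $I_\mu(b)$ by \eqref{eq:I} for integrable functions $b$ on $Z\times\R^n$.

According to \cite{seeley}, $Q=P^{1/m}$ is a classical pseudodifferential operator of order one, whose principal symbol is $q=p^{1/m}$. The projection onto the $\chi$-isotypic component is $P_\chi u(x)=d_\chi\int_G\overline{\chi(g)}u(g^{-1}x)\,dg$. The function
\[
N(\mu)=\tr\big(P_\chi\mathbf 1_{(-\infty,\mu]}(Q)\big)
\]
is non-decreasing, vanishes for $\mu<0$, grows at most polynomially, and satisfies $N_\chi(\lambda)=N(\lambda^{1/m})$. We use the wave parametrix in the following standard form, see \cite[Section 29.1]{hoermanderIV} or \cite[Chapter 12]{GS}.

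\begin{theorem}[Wave parametrix]\label{thm:par}
Let $Y$ be a chart and $f,\tilde f\in\CT(Y)$, with $\tilde f=1$ near $\supp f$. There is a $\delta>0$ such that, up to an operator whose kernel is smooth on $(-\delta,\delta)\times M\times M$, the operator $fe^{-itQ}$ has the kernel
\[
(2\pi)^{-n}f(x)\tilde f(y)\int e^{i\langle x-y,\eta\rangle-it\zeta(t,x,\eta)}\,a(t,x,\eta)\,d\eta
\]
with respect to $dy$. Here $\zeta$ and $a$ are defined for $|t|<\delta$ and $x$ near $\supp f$. The function $\zeta$ is real, smooth for $\eta\ne0$, and homogeneous of degree one in $\eta$, with $\zeta(0,x,\eta)=q(x,\eta)$. The function $a$ is a symbol of order zero that vanishes for $|\eta|\le1/2$, and $a(0,x,\eta)=1$ for $|\eta|\ge1$.
\end{theorem}

\subsection*{The smoothed counting function}
Choose $\varrho\in\CT(-\delta,\delta)$ with $\varrho(0)=1$ such that
\[
\varphi(\nu)=\frac1{2\pi}\int e^{it\nu}\varrho(t)\,dt
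\]
is non-negative. For instance, $\varrho$ can be the convolution square of a suitable real, even function. Then $\int\varphi=1$. We set
\[
N_f(\mu)=\int_{-\infty}^\mu\tr\big(P_\chi\,f\,\varphi(\nu-Q)\big)\,d\nu .
\]
As $f$ runs through a partition of unity, these functions add up to $\varphi\ast N$. Define also
\begin{equation}\label{eq:S}
S_\mu(x,\xi)=\frac1{2\pi i}\int\frac{e^{i\mu t(1-\zeta(t,x,\xi))}}{t-i0}\,\varrho(t)\,a(t,x,\mu\xi)\,dt .
\end{equation}
Recall that $(2\pi i)^{-1}\int e^{ity}(t-i0)^{-1}dt$ is the Heaviside function of $y$. Thus $S_\mu$ is a smoothed version of the characteristic function $\ind$.

\begin{proposition}\label{prop:trace}
If $\delta$ is small enough, then
\[
N_f(\mu)=(\mu/2\pi)^n\,I_\mu\big(c\,\theta_0+c\,\theta_1S_\mu\big)+O(1),\qquad\mu\to+\infty .
\]
Here $c\in\CT(Z)$ vanishes unless $x\in\supp f$, and $c(g,x)=d_\chi\overline{\chi(g)}f(x)$ when $gx=x$. The functions $\theta_0\in\CT(\R^n)$ and $\theta_1\in\CT(\R^n\setminus0)$ of $\xi$ satisfy $\theta_0+\theta_1\ind=\ind$ over $\supp f$.
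\end{proposition}

\begin{proof}
If an operator $T$ has a smooth kernel with respect to the Riemannian density $dM$, then
\[
\tr(P_\chi T)=d_\chi\int_M\int_G\overline{\chi(g)}\,T(x,gx)\,dg\,dM(x).
\]
We apply this to $f\varphi(\nu-Q)=(2\pi)^{-1}\int\varrho(t)e^{it\nu}fe^{-itQ}dt$. The smooth error in Theorem \ref{thm:par} yields a Schwartz function of $\nu$, and so contributes $O(1)$ to $N_f$. Write $dM=\beta\,dx$. The remaining part of the trace is $(2\pi)^{-n}I_1(c\,\sigma_\nu)$, where
\[
c(g,x)=d_\chi\overline{\chi(g)}f(x)\tilde f(gx)\frac{\beta(x)}{\beta(gx)},\qquad
\sigma_\nu(x,\eta)=\frac1{2\pi}\int e^{it(\nu-\zeta)}\varrho\,a\,dt .
\]
For small $\delta$ there is a $C_0>1$ such that
\begin{equation}\label{eq:ell}
2|\eta|/C_0\le\partial_t(t\zeta)\le C_0|\eta|/2,\qquad |t|<\delta,\ x\in\supp f .
\end{equation}
Integration by parts in $t$ therefore gives $\sigma_\nu=O((1+|\nu|+|\eta|)^{-\infty})$ outside the region $|\eta|/C_0<\nu<C_0|\eta|$. Moreover,
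\[
\int_{-\infty}^\mu\sigma_\nu(x,\mu\xi)\,d\nu=S_\mu(x,\xi),\qquad\int_{-\infty}^\infty\sigma_\nu(x,\eta)\,d\nu=a(0,x,\eta).
\]
Substituting $\eta=\mu\xi$, we obtain $N_f(\mu)=(\mu/2\pi)^nI_\mu(cS_\mu)+O(1)$. We also see that $S_\mu=a(0,x,\mu\xi)+O(\mu^{-\infty})$ for $|\xi|\le1/C_0$, and that $S_\mu=O(|\mu\xi|^{-\infty})$ for $|\xi|\ge C_0$.

Take $\theta_0$ supported in $|\xi|\le1/C_0$ and equal to one near $0$. Take $\theta_1$ such that $\theta_0+\theta_1=1$ for $|\xi|\le C_0$. Since $a(0,x,\mu\xi)=1$ for $|\xi|\ge1/\mu$, the function
\[
S_\mu-(\theta_0+\theta_1S_\mu)=\theta_0(S_\mu-1)+(1-\theta_0-\theta_1)S_\mu
\]
has norm $O(\mu^{-n})$ in $L^1(d\xi)$, which proves the formula. The identity for $\ind$ follows from \eqref{eq:ell} at $t=0$.
\end{proof}

\section{Slice charts and the reduced volume}
\label{sec:slices}

The induction below passes through linear representations. In this section and the next, we therefore allow the connected Riemannian manifold $M$ to be non-compact. The compact group $G$ may be disconnected, and its action need not be effective.

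\subsection*{Slice charts}
We recall two classical facts, see \cite[Chapters IV and VI]{bredon} or \cite[Chapter 2]{DK}. By the \emph{principal orbit theorem}, the points with isotropy group conjugate to $H$ form an open set $M_\prin$ of full measure, which is a smooth fiber bundle over $M_\prin/G$, and $\kappa$ is the largest dimension of an orbit. By the \emph{tube theorem}, if $x_0\in M$ has isotropy group $K$, and $W$ is a small ball about $0$ in the normal space to $Gx_0$ at $x_0$, then $[g,y]\mapsto g\exp_{x_0}y$ maps $G\times_KW$ diffeomorphically onto an open subset of $M$.

Split this normal space orthogonally as $U\oplus V$, where $U$ consists of the $K$-fixed vectors. We call the $K$-module $V$ the \emph{reduced slice} at $x_0$, and denote by $\kappa_V$ the largest dimension of a $K$-orbit in $V$. Let $\m$ be a complement to the Lie algebra of $K$ in that of $G$. For small $\eps>0$, the map
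\[
\m\times U\times V\ni(A,u,v)\longmapsto e^A\exp_{x_0}(u+v),\qquad|A|,|u|,|v|<\eps,
\]
defines a chart, which we call a \emph{slice chart} at $x_0$.

\begin{lemma}\label{lem:slice}
For a slice chart, $Z$ is parametrized by the points $z=(A,B,u,v,k)$ with $A,B\in\m$, $k\in K$, and $|A|,|B|,|u|,|v|<\eps$, in such a way that $g=e^Bke^{-A}$ and
\[
x=(A,u,v),\qquad gx=(B,u,kv),\qquad dg=j(B)\,dB\,dk\quad\text{for fixed }x .
\]
The function $j$ is smooth and positive. Furthermore, $\dim Gx=\dim\m+\dim Kv$ and $\kappa=\dim\m+\kappa_V$.
\end{lemma}

\begin{proof}
By the tube theorem, $g$ maps $(A,u,v)$ to $(B,u',v')$ exactly when $k=e^{-B}ge^A$ lies in $K$ and $(u',v')=(u,kv)$. The map $(B,k)\mapsto e^Bk$ is a diffeomorphism onto an open subset of $G$, and the form of $dg$ follows from its right invariance. The isotropy group of $x$ is conjugate to $K_v$, which gives $\dim Gx$. Since the chart meets $M_\prin$, taking maxima gives the formula for $\kappa$.
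\end{proof}

\subsection*{The reduced volume}
The fiber $\Omega_x$ of $\Omega$ is the annihilator of $T_x(Gx)$. Hence the part $\Omega_\prin$ of $\Omega$ over $M_\prin$ is the pull-back of $T^\ast(M_\prin/G)$, and $\Omega_\prin/G=T^\ast(M_\prin/G)$. Let $d\Omega$ be the invariant measure on $\Omega_\prin$ whose push-forward to this quotient is the symplectic volume.

In a chart, $d\Omega$ has the following description. The invariant probability density on $Gx$ determines a Lebesgue measure $d_xw$ on $T_x(Gx)\subset\R^n$. Let $d_x\xi$ be the Lebesgue measure on $\Omega_x=(\R^n/T_x(Gx))^\ast$ dual to the quotient measure $dx/d_xw$. The product of a density on a vector space and its dual is the symplectic density, so that $d\Omega=d_x\xi\,dx$. For $x\in M_\prin$ and $b\in\CT(\R^n)$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\int_{T_x(Gx)}\int_{\R^n}e^{i\langle w,\xi\rangle}b(\xi)\,d\xi\,d_xw=(2\pi)^\kappa\int_{\Omega_x}b(\xi)\,d_x\xi .
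\end{equation}

The volume in \eqref{eq:ram} is the Liouville volume of the reduced energy surface $\{q=1\}$, that is, the symplectic volume divided by $dq$. By homogeneity,
\begin{equation}\label{eq:vol}
\vol[(\Omega\cap S^\ast M)/G]=(n-\kappa)\int_{\{q\le1\}}d\Omega .
\end{equation}
Its finiteness will follow from Theorem \ref{thm:I}.\footnote{In \cite{ramacher} the measure $d\Omega$ is written as the Riemannian measure on the principal stratum of $\Omega$, divided by the volume of the orbits. The two descriptions agree, because the Sasaki metric is compatible with the symplectic form and $\Omega_\prin$ has full measure in that stratum.}

\section{Asymptotics for the integrals $I_\mu(b)$}
\label{sec:asym}

\subsection*{Orbital integrals}
Let $Y$ be a chart. A \emph{profile} is a smooth function $F(g,x,w)$ on $Z\times\R^n$ that vanishes for $(g,x)$ outside a compact subset of $Z$, and all of whose derivatives decrease rapidly in $w$, uniformly in $(g,x)$. Profiles are extended by zero to other $(g,x)$. A family of profiles is \emph{bounded} if the compact set and the bounds can be chosen uniformly. Put
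\[
J_hF(x)=|h|^{-\kappa}\int_GF\Big(g,x,\frac{x-gx}h\Big)\,dg,\qquad h\in\R\setminus0 .
\]
If $\dim Gx=\kappa$, which is the case for almost all $x$, we also put
\[
J_0F(x)=\int_{T_x(Gx)}\int_{G_x}F(k,x,w)\,dk\,d_xw .
\]

\begin{lemma}\label{lem:point}
Fix $x$ with $\dim Gx=\kappa$. Then $J_hF(x)\to J_0F(x)$ as $h\to0$, uniformly for $F$ in a bounded family.
\end{lemma}

\begin{proof}
Take $K$, $\m$ and $j$ as in Lemma \ref{lem:slice}, with $x_0=x$. Outside the set of all $g=e^Bk$ with $|B|<\eps$, the distance $|x-gx|$ is bounded below, and the contribution is $O(|h|^\infty)$. On this set, $|x-gx|\ge|B|/C$ if $\eps$ is small. After the substitution $B=-hB'$, the factor $|h|^{-\kappa}$ disappears, and the integrand is $O((1+|B'|)^{-\kappa-1})$. It converges to $j(0)F(k,x,w)$, where $w=\frac d{dt}e^{tB'}x|_{t=0}$, uniformly in $F$ and locally uniformly in $B'$. The map $B'\mapsto w$ carries $j(0)\,dB'$ to $d_xw$.
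\end{proof}

This convergence is not uniform in $x$ near the non-principal orbits. The heart of the matter is that it nevertheless takes place at the rate $h$ after integration.

\begin{theorem}\label{thm:J}
For every chart $Y$ and every bounded family of profiles there is a constant $C$ such that all members $F$ of the family satisfy
\[
\int_Y|J_0F|\,dx\le C,\qquad\Big|\int_Y(J_hF-J_0F)\,dx\Big|\le Ch,\qquad0<h\le1 .
\]
\end{theorem}

The proof has two steps, the first of which is the following lemma.

\begin{lemma}[Passage to the slice]\label{lem:pass}
Let $Y$ be a chart.
\begin{enumerate}
\item[(a)] Suppose that Theorem \ref{thm:J} holds, in linear coordinates, for the reduced slice at each point of $Y$. Then it holds for $Y$.
\item[(b)] If all these reduced slices are zero, then $\int_YJ_hF\,dx$ is a smooth function of $h\in[-1,1]$. Each of its derivatives is bounded uniformly on bounded families.
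\end{enumerate}
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $F$ vanishes unless $x$ lies in a fixed compact subset of a small slice chart $Y_0\subset Y$. We may also multiply $F$ by $\tilde f(gx)$, where $\tilde f\in\CT(Y_0)$ equals one near this compact set. Indeed, $|x-gx|$ is bounded below on the support of the discarded part, so its contribution is smooth in $h$ and vanishes to infinite order at $h=0$.

Let $\Psi$ be the change from slice coordinates to the given ones. Then
\[
\Psi(x)-\Psi(y)=E(x,y)(x-y),\qquad E(x,y)=\int_0^1\Psi'(y+t(x-y))\,dt,
\]
and $E$ is invertible if $Y_0$ is small. Hence $\tilde F(g,x,w)=|\det\Psi'(x)|\,F(g,\Psi(x),E(x,gx)w)$ is a profile for $Y_0$. We have $J_h\tilde F=|\det\Psi'|\,(J_hF)\circ\Psi$ for $h\neq0$, and by Lemma \ref{lem:point} also for $h=0$. So we may assume that $Y$ is a slice chart.

By Lemma \ref{lem:slice}, $x-gx=(A-B,0,v-kv)$. Let $J^V_h$ denote the operator $J_h$ for the action of $K$ on $V$. Substituting $B=A-hw'$ and using $\kappa=\dim\m+\kappa_V$, we find for $h\ne0$
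\begin{equation}\label{eq:pass}
J_hF(A,u,v)=J^V_hF_{h,A,u}(v),
\end{equation}
where
\[
F_{h,A,u}(k,v,w'')=\int_\m(jF)(A,A-hw',u,v,k;\,w',0,w'')\,dw' .
\]
This integral is smooth in $h\in\R$. For each $l\ge0$, the functions $\partial_h^lF_{h,A,u}$ form a bounded family of profiles for $V$. In particular, $F_{h,A,u}=F_{0,A,u}+hR_{h,A,u}$ with a bounded family $R_{h,A,u}$. By Lemma \ref{lem:point}, equation \eqref{eq:pass} therefore remains true at $h=0$, for almost all $v$. The hypothesis of (a) now bounds $\int|J_0F|\,dv$, and gives
\[
\int(J_hF-J_0F)\,dv=\int(J^V_h-J^V_0)F_{0,A,u}\,dv+h\int J^V_hR_{h,A,u}\,dv=O(h).
\]
Integrating over $A$ and $u$ proves (a). If $V=0$, the right side of \eqref{eq:pass} is $\int_KF_{h,A,u}(k)\,dk$, and (b) follows.
\end{proof}

\subsection*{Scaling}
The second step is an induction over linear actions.

\begin{proof}[Proof of Theorem \ref{thm:J}]
By Lemma \ref{lem:pass}(a), it suffices to treat an orthogonal action of a compact group $K$ on a Euclidean space $Y=M=V$. We use induction on $r=\dim V$. If $r=0$, then $J_hF=J_0F$.

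Let $r\ge1$. The orbits lie in spheres, so $\kappa\le r-1$. A vector $v_0\ne0$ is normal to its orbit and fixed by its isotropy group. Therefore
\begin{equation}\label{eq:dim}
\dim(\text{reduced slice at }v_0)\le r-1-\dim Kv_0 .
\end{equation}
By the induction hypothesis and Lemma \ref{lem:pass}(a), the theorem holds for the chart $V\setminus0$.

Choose a radial function $0\le\psi\in\CT(V\setminus0)$ with $\int_0^\infty\psi(v/s)\,ds/s=1$ for $v\ne0$, and put
\[
F^s(k,v,w)=\psi(v)F(k,sv,w),\qquad s\ge0 .
\]
These functions vanish for $s$ larger than some $s_0\ge1$, and they form a bounded family of profiles for $V\setminus0$. Since the action is linear,
\[
\psi(v)\,J_hF(sv)=s^{-\kappa}J_{h/s}F^s(v),\qquad s>0 .
\]
This is immediate for $h>0$, and extends to $h=0$ by Lemma \ref{lem:point}. Integration against $s^{r-1}dv\,ds$ yields first
\[
\int|J_0F|\,dv=\int_0^{s_0}s^{r-\kappa-1}\int|J_0F^s|\,dv\,ds\le C,
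\]
and then
\begin{equation}\label{eq:scales}
\int(J_hF-J_0F)\,dv=\int_0^{s_0}s^{r-\kappa-1}\,\Gamma(s,h/s)\,ds,
\end{equation}
where $\Gamma(s,h)=\int(J_hF^s-J_0F^s)\,dv$. We have
\begin{equation}\label{eq:min}
|\Gamma(s,h)|\le C\min(h,1),\qquad h>0 .
\end{equation}
For $h\le1$ this is the theorem for $V\setminus0$, and for $h\ge1$ it follows from $|J_hF^s|\le\psi\sup|F|$. If $r-\kappa\ge2$, then \eqref{eq:scales} is bounded by $Ch\int_0^{s_0}s^{r-\kappa-2}ds=O(h)$, and we are done.

There remains the case $r-\kappa=1$. Here all non-zero orbits have dimension $r-1$. This is clear for $r=1$. For $r\ge2$, an orbit of dimension $r-1$ is open and closed in its sphere, so $K$ is transitive on every sphere about $0$. By \eqref{eq:dim} and Lemma \ref{lem:pass}(b), $\Gamma(0,h)$ is a smooth function of $h\in[-1,1]$, and it vanishes at $h=0$. Now $F^0=\psi(v)F(k,0,w)$ is even in $v$, which implies
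\[
J_{-h}F^0(v)=J_hF^0(-v).
\]
Thus $\Gamma(0,h)$ is even, and $\Gamma(0,h)=O(h^2)$. Applying the theorem for $V\setminus0$ to the bounded family $(F^s-F^0)/s$, we conclude that
\[
|\Gamma(s,h)|\le C(h^2+sh),\qquad0<h\le1 .
\]
We use this in \eqref{eq:scales} for $s\ge h$, and \eqref{eq:min} for $s\le h$. The result is the bound
\[
Ch+C\int_h^{s_0}\Big(\frac{h^2}{s^2}+h\Big)\,ds=O(h).
\]
All constants are uniform on bounded families, so the induction is complete.
\end{proof}

\begin{theorem}\label{thm:I}
For every chart $Y$, the formula
\[
\cL(b)=\int_{\Omega_\prin\cap T^\ast Y}\int_{G_x}b(k,x,\xi)\,dk\,d\Omega(x,\xi)
\]
defines a Radon measure on $Z\times\R^n$. Uniformly for $b$ in a bounded subset of $\CT(Z\times\R^n)$,
\[
I_\mu(b)=(2\pi/\mu)^\kappa\cL(b)+O(\mu^{-\kappa-1}),\qquad\mu\ge1 .
\]
\end{theorem}

\begin{proof}
The function $F(g,x,w)=\int e^{i\langle w,\xi\rangle}b(g,x,\xi)\,d\xi$ is a profile, and $I_\mu(b)=\mu^{-\kappa}\int J_{1/\mu}F\,dx$. By \eqref{eq:fourier},
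\[
J_0F(x)=(2\pi)^\kappa\int_{\Omega_x}\int_{G_x}b(k,x,\xi)\,dk\,d_x\xi,\qquad x\in Y\cap M_\prin .
\]
The first bound in Theorem \ref{thm:J}, for $b\ge0$, shows that $\cL$ is finite on compact sets. The second gives the asymptotic formula.
\end{proof}

\section{Averaging over dilations}
\label{sec:av}

We return to the setting of Section \ref{sec:FIO}. Theorem \ref{thm:I} does not apply directly to the amplitude $c\,\theta_1S_\mu$ of Proposition \ref{prop:trace}, whose derivatives grow with $\mu$. We shall replace it by a better amplitude with the same integral.

Let $Y$ be a slice chart. Since it is centered at $x=0$, we can take it so small that
\begin{equation}\label{eq:small}
|\langle x,\partial_xq\rangle|\le q/2\qquad\text{on }Y\times(\R^n\setminus0).
\end{equation}
Given $f\in\CT(Y)$, we then take $\delta$ so small that
\begin{equation}\label{eq:transv}
\zeta-\langle x,\partial_x\zeta\rangle\ge q/4\qquad\text{for }|t|<\delta,\ x\in\supp f .
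\end{equation}

In the parametrization of Lemma \ref{lem:slice}, put $sz=(sA,sB,su,sv,k)$. This dilation multiplies both $x$ and $gx$ by $s$. Hence the map $(z,\xi)\mapsto(sz,\xi/s)$ preserves the phase $\langle x-gx,\xi\rangle$, and its Jacobian is $s^{\dim\m}$. Let $b$ be a bounded Borel function with compact support in $Z\times\R^n$. For $1\le s\le2$ define
\[
(D_sb)(z,\xi)=s^{\dim\m}\,j(B)^{-1}\,(jb)(sz,\xi/s),
\]
where $jb$ is extended by zero. This function again has compact support in $Z\times\R^n$, and $I_\mu(D_sb)=I_\mu(b)$. By Theorem \ref{thm:I}, $\cL(D_sb)=\cL(b)$ for smooth $b$. Since both sides are Radon measures, this holds for all $b$ under consideration. Fixing $\alpha\in\CT(1,2)$ with integral one, we obtain
\begin{equation}\label{eq:inv}
I_\mu(\cD b)=I_\mu(b),\qquad\cL(\cD b)=\cL(b),\qquad\text{where }\cD b=\int\alpha(s)\,D_sb\,ds .
\end{equation}

\begin{proposition}\label{prop:av}
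Let $b\in\CT(Z\times(\R^n\setminus0))$ vanish unless $x\in\supp f$. Then
\[
I_\mu(bS_\mu)=(2\pi/\mu)^\kappa\cL(b\ind)+O(\mu^{-\kappa-1}),\qquad\mu\to+\infty .
\]
\end{proposition}

\begin{proof}
We show that $\cD(b\ind)$ is smooth, and that
\begin{equation}\label{eq:claim}
\cD(bS_\mu)=\cD(b\ind)+\mu^{-1}b_\mu
\end{equation}
with $b_\mu$ bounded in $\CT(Z\times\R^n)$ for large $\mu$. The proposition then follows from \eqref{eq:inv} and Theorem \ref{thm:I}.

Suppressing the variables $(z,\xi)$, put $\omega(t,s)=\zeta(t,sx,\xi)/s$ and
\[
W_\mu(t,\tau)=\int e^{i\tau(1-\omega(t,s))}\,\alpha(s)\,(D_sb)(z,\xi)\,\varrho(t)\,a(t,sx,\mu\xi/s)\,ds .
\]
On the support of the integrand, $(z,\xi)$ stays in a fixed compact subset of $Z\times(\R^n\setminus0)$, and $sx\in\supp f$. Since $a$ is a symbol of order zero, all derivatives of $a(t,sx,\mu\xi/s)$ are bounded there, independently of $\mu\ge1$. By \eqref{eq:transv},
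\[
\partial_s\omega\le-q(sx,\xi)/(4s^2),
\]
so $\partial_s\omega$ is bounded away from zero. Integration by parts in $s$ shows that every derivative of $W_\mu$ with respect to $(t,\tau,z,\xi)$ is $O((1+|\tau|)^{-\infty})$, uniformly in $\mu$. For large $\mu$ we have $a(0,sx,\mu\xi/s)=1$, so that $W(\tau)=W_\mu(0,\tau)$ does not depend on $\mu$.

Substituting $t=\tau/\mu$ in \eqref{eq:S}, we get
\begin{align*}
\cD(bS_\mu)&=\frac1{2\pi i}\int\frac{W_\mu(\tau/\mu,\tau)}{\tau-i0}\,d\tau\\
&=\frac1{2\pi i}\int\frac{W(\tau)}{\tau-i0}\,d\tau+\frac1{2\pi i\mu}\int\!\!\int_0^1(\partial_tW_\mu)(y\tau/\mu,\tau)\,dy\,d\tau .
\end{align*}
By the estimates for $W_\mu$, both integrals in the last line are bounded in $\CT(Z\times\R^n)$. As $1-\omega(0,s)$ is a local coordinate in place of $s$, the formula for the Heaviside function identifies the first term as
\[
\int_{\{\omega(0,s)\le1\}}\alpha(s)\,(D_sb)(z,\xi)\,ds .
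\]
Since $\omega(0,s)=q(sx,\xi/s)$, this equals $\cD(b\ind)$, and \eqref{eq:claim} is proved.
\end{proof}

\section{The main result}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let a compact Lie group $G$ act isometrically on a closed, connected Riemannian manifold $M$ of dimension $n$. Let $H$ be a principal isotropy group, put $\kappa=\dim G/H$, and suppose that $n-\kappa\ge1$. Let $P$ be the self-adjoint extension of an invariant, positive, symmetric, elliptic, classical pseudodifferential operator of order $m>0$. Then, for each irreducible character $\chi$ of $G$ and $\lambda\to+\infty$,
\[
N_\chi(\lambda)=\frac{d_\chi[{\pi_\chi}_{|H}:1]}{(n-\kappa)(2\pi)^{n-\kappa}}\vol[(\Omega\cap S^\ast M)/G]\,\lambda^{\frac{n-\kappa}m}+O\big(\lambda^{\frac{n-\kappa-1}m}\big),
\]
where $[{\pi_\chi}_{|H}:1]$ is the dimension of the space of $H$-fixed vectors of $\pi_\chi$.
\end{theorem}

\begin{proof}
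Put $\ell=n-\kappa$. Cover $M$ by finitely many slice charts satisfying \eqref{eq:small}, and choose a subordinate partition of unity. Take one $\delta$ that is small enough for all its members $f$, and then fix $\varrho$ and $\varphi$. In Proposition \ref{prop:trace}, we apply Theorem \ref{thm:I} to $c\,\theta_0$ and Proposition \ref{prop:av} to $c\,\theta_1$. Since $\ell\ge1$, this gives
\[
N_f(\mu)=(\mu/2\pi)^\ell\,\cL(c\ind)+O(\mu^{\ell-1}).
\]
For $x\in M_\prin$, orthogonality of characters yields $\int_{G_x}c(k,x)\,dk=d_\chi[{\pi_\chi}_{|H}:1]f(x)$. Summing over $f$, we obtain
\begin{equation}\label{eq:smooth}
(\varphi\ast N)(\mu)=C_\chi\mu^\ell+O(\mu^{\ell-1}),\qquad C_\chi=\frac{d_\chi[{\pi_\chi}_{|H}:1]}{(2\pi)^\ell}\int_{\{q\le1\}}d\Omega .
\end{equation}
By \eqref{eq:vol}, $C_\chi$ is the constant in the theorem.

It remains to remove $\varphi$. Choose $R$ with $\int_{-R}^R\varphi\ge1/2$. The difference $N(\mu+1+R-\nu)-N(\mu-R-\nu)$ is non-negative for all $\nu$, and it is at least $N(\mu+1)-N(\mu)$ for $|\nu|\le R$. Integrating it against $\varphi(\nu)\ge0$ and using \eqref{eq:smooth}, we find
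\[
N(\mu+1)-N(\mu)\le2\big[(\varphi\ast N)(\mu+1+R)-(\varphi\ast N)(\mu-R)\big]=O(\mu^{\ell-1})
\]
as $\mu\to+\infty$. Since $N$ vanishes on the negative axis, it follows that
\[
|N(\mu)-N(\mu-\nu)|\le C(1+|\nu|)^\ell\mu^{\ell-1},\qquad\mu\ge1,\ \nu\in\R .
\]
A second integration against $\varphi$ gives $N(\mu)-(\varphi\ast N)(\mu)=O(\mu^{\ell-1})$. Setting $\mu=\lambda^{1/m}$ in \eqref{eq:smooth} finishes the proof.
\end{proof}

\begin{remark}
The order of the remainder cannot be lowered in general. Let $M$ be a round sphere with any isometric action such that $n-\kappa\ge1$, let $P=1-\Delta$, and assume that $\pi_\chi$ has a non-zero $H$-fixed vector. The gaps between the distinct eigenvalues of $Q$ tend to $1$. On each gap $N$ is constant, while $C_\chi\mu^{n-\kappa}$ increases by an amount comparable to $\mu^{n-\kappa-1}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

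\bibitem{bruening}
J.~Br\"uning, \emph{Zur Eigenwertverteilung invarianter elliptischer Operatoren}, J. Reine Angew. Math. \textbf{339} (1983), 82--96.

\bibitem{BH79}
J.~Br\"uning and E.~Heintze, \emph{Representations of compact Lie groups and elliptic operators}, Invent. Math. \textbf{50} (1979), 169--203.

\bibitem{BH84}
J.~Br\"uning and E.~Heintze, \emph{The asymptotic expansion of Minakshisundaram--Pleijel in the equivariant case}, Duke Math. J. \textbf{51} (1984), 959--980.

\bibitem{BS}
J.~Br\"uning and H.~Schr\"oder, \emph{On the absence of log terms in the constant curvature case}, Asymptotic Anal. \textbf{1} (1988), 193--203.

\bibitem{CR}
R.~Cassanas and P.~Ramacher, \emph{Reduced Weyl asymptotics for pseudodifferential operators on bounded domains II. The compact group case}, J. Funct. Anal. \textbf{256} (2009), 91--128.

\bibitem{donnelly}
H.~Donnelly, \emph{$G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. \textbf{237} (1978), 23--40.

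\bibitem{DG}
J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{DK}
J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie groups}, Springer, Berlin, 2000.

\bibitem{GS}
A.~Grigis and J.~Sj\"ostrand, \emph{Microlocal analysis for differential operators}, London Math. Soc. Lecture Note Ser., vol.~196, Cambridge University Press, 1994.

\bibitem{GU}
V.~Guillemin and A.~Uribe, \emph{Reduction and the trace formula}, J. Differential Geom. \textbf{32} (1990), 315--347.

\bibitem{HR}
B.~Helffer and D.~Robert, \emph{\'Etude du spectre pour un op\'erateur globalement elliptique dont le symbole de Weyl pr\'esente des sym\'etries II}, Amer. J. Math. \textbf{108} (1986), 973--1000.

\bibitem{hoermander68}
L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

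\bibitem{hoermanderIV}
L.~H\"ormander, \emph{The analysis of linear partial differential operators}, vol.~IV, Springer, Berlin, 1985.

\bibitem{ivrii}
V.~Ivrii, \emph{Microlocal analysis and precise spectral asymptotics}, Springer, Berlin, 1998.

\bibitem{KR}
B.~K\"uster and P.~Ramacher, \emph{Semiclassical analysis and symmetry reduction I. Equivariant Weyl law for invariant Schr\"odinger operators on compact manifolds}, arXiv:1508.03540.

\bibitem{LMR}
S.~Lin, R.~A.~E. Mendes, and M.~Radeschi, \emph{A Weyl's law for singular Riemannian foliations with applications to invariant theory}, arXiv:2312.06533.

\bibitem{ramacher}
P.~Ramacher, \emph{Singular equivariant asymptotics and Weyl's law. On the distribution of eigenvalues of an invariant elliptic operator}, J. Reine Angew. Math. \textbf{716} (2016), 29--101; arXiv:1001.1515.

\bibitem{addendum}
P.~Ramacher, \emph{Addendum to ``Singular equivariant asymptotics and Weyl's law''}, arXiv:1507.05611.

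\bibitem{spectral}
P.~Ramacher, \emph{The equivariant spectral function of an invariant elliptic operator. $L^p$-bounds, caustics, and concentration of eigenfunctions}, arXiv:1512.02193.

\bibitem{seeley}
R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math., vol.~10, Amer. Math. Soc., 1967, pp.~288--307.

\bibitem{weyl}
H.~Weyl, \emph{Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen}, Math. Ann. \textbf{71} (1912), 441--479.

\end{thebibliography}

\end{document}
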